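\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FA}{\mathrm A}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\wdim}{\operatorname{wd}}
\newcommand{\supp}{\operatorname{supp}}
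\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\sc Higher-dimensional weak amenability for Fourier algebras of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from orthogonality relations for coefficient functions, we construct explicit, non-zero alternating cocycles of every degree on Fourier algebras. Earlier examples had degree $1$ or $2$. We obtain degree $n$ on any product of $n$ non-abelian connected Lie groups, and degree $\lfloor m^2/4\rfloor$ on $\SU(m)$ and $\SL(m,\R)$. We also prove that the degree never exceeds half the dimension of the group, a bound which is attained in every dimension.

With the help of structure theory, we deduce that for a semisimple Lie group the largest degree is comparable to the dimension. We also determine the semisimple Lie groups and the compact groups whose Fourier algebras are $2$-dimensionally weakly amenable. These results extend work of Choi--Ghandehari (JFA, 2014) and Choi (Adv.\ Math., 2021).
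\end{abstract}

\section{Introduction}

\subsection*{Background and earlier work}
A commutative Banach algebra is weakly amenable if all its bounded derivations into symmetric Banach bimodules vanish. Johnson \cite{J97} made this the first of a sequence of conditions: the algebra is \emph{$n$-dimensionally weakly amenable} if all its bounded alternating $n$-cocycles with values in such modules vanish. For an algebra of functions on a manifold, the typical alternating $n$-cocycle is
\begin{equation}\label{eq:model}
(f_0,f_1,\dots,f_n)\longmapsto \int f_0\,\det(X_if_j)_{i,j=1}^n\,d\mu ,
\end{equation}
where $X_1,\dots,X_n$ are vector fields and $\mu$ is a measure. The largest $n$ for which there is a non-zero bounded cocycle is an isomorphism invariant of the algebra, and plays the role of a dimension.

For the Fourier algebra $\FA(G)$ of a locally compact group, the case $n=1$ is understood. Johnson \cite{J94} found a non-zero derivation on $\FA(\mathrm{SO}(3))$, and compact groups were settled by Forrest, Samei and Spronk \cite{FSS}. Choi and Ghandehari \cite{CG1,CG2} treated the $ax+b$ group, the semisimple Lie groups and the Heisenberg groups. Lee, Ludwig, Samei and Spronk \cite{LLSS} then dealt with all Lie groups, and Losert \cite{Los} with the general case. Together with a theorem of Forrest and Runde \cite{FR}, this shows that $\FA(G)$ is weakly amenable exactly when the identity component $G_e$ is abelian.

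The corresponding programme for $n\ge2$ was begun by Choi \cite{Choi}. Using operator space methods, he combined derivations on $\FA(H)$ and $\FA(L)$ into an alternating $2$-cocycle on $\FA(H\times L)$. This gave non-zero $2$-cocycles for $\SU(m)$, $\SL(m,\R)$ and $\Isom(\R^m)$ when $m\ge4$. To our knowledge this is the strongest published result, and it leaves three basic questions.
\begin{itemize}
\item Does any Fourier algebra have a non-zero alternating cocycle of degree $n\ge3$?
\item What happens in degree $2$ for the smaller groups, such as $\SU(2)$ and $\SU(3)$?
\item How large can the degree be on a given Lie group?
\end{itemize}

\subsection*{Summary of the results}
Write $\wdim(G)$ for the supremum of the degrees of non-zero alternating cocycles on $\FA(G)$, with $\wdim(G)=0$ if there are none. Our first result (Theorem~\ref{t:product}) is that $\wdim(G)\ge n$ when $G$ is a product of $n$ non-abelian connected Lie groups. In the other direction, every Lie group satisfies $\wdim(G)\le\frac12\dim G$ (Theorem~\ref{t:vanishing}). The precise form of this bound shows that $\wdim(G)=n$ when $G$ is the $n$th power of $\SU(2)$ or of the $ax+b$ group.

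Large simple groups have cocycles of much higher degree than their product subgroups would suggest. We prove that
\[
\lfloor m^2/4\rfloor\le \wdim(G)\le\lfloor (m^2-1)/2\rfloor
\qquad\text{for $G=\SU(m)$ and $G=\SL(m,\R)$.}
\]
In Section~\ref{s:structure} we deduce that there is an absolute constant $c>0$ with
\[
c\dim G\le\wdim(G)\le\tfrac12\dim G
\]
for all semisimple Lie groups. For these groups, $\FA(G)$ is $2$-dimensionally weakly amenable if and only if $\dim G\le3$. The same statements hold for arbitrary compact groups, with $\dim G$ replaced by the dimension of the commutator subgroup of $G_e$. In particular, the three families in Choi's theorem have non-zero $2$-cocycles precisely when $m\ge3$. Thus we answer the first question, and the second for semisimple and compact groups. For the third we find the best bound in terms of dimension, and the order of magnitude for semisimple groups, but not the exact value in general.

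The constructions grow out of the main idea of \cite{CG1}. Differentiating a coefficient function applies an unbounded operator to one of its vectors, and the growth of that operator can be cancelled by the dimension, or the Duflo--Moore operator, in the orthogonality relations. One does this on a few model groups and then transfers the result by structure theory. The difficulty here is that orthogonality relations concern two functions, whereas \eqref{eq:model} involves $n+1$. In Section~\ref{s:product} we meet it with multilinear orthogonality estimates that remain true when their kernels are replaced by absolute values. In Section~\ref{s:minors} we use a pointwise inequality for determinants, which reduces \eqref{eq:model} to estimates for a single function.

\section{Preliminaries}

Throughout, $C$ denotes a constant which may change from line to line. It may depend on the group, the degree and other fixed data, but never on the functions, vectors or irreducible representations being estimated.

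\subsection{Alternating cocycles}
\begin{dfn}
Let $A$ be a commutative Banach algebra and $n\ge1$. An \emph{alternating $n$-cocycle} on $A$ is a bounded $(n+1)$-linear form $T(f_0;f_1,\dots,f_n)$ which is alternating in $f_1,\dots,f_n$ and satisfies
\begin{equation}\label{eq:leibniz}
T(f_0;gh,f_2,\dots,f_n)=T(f_0g;h,f_2,\dots,f_n)+T(f_0h;g,f_2,\dots,f_n).
\end{equation}
\end{dfn}

By \cite[Theorem 2.5]{J97}, these are the alternating Hochschild $n$-cocycles with values in $A^*$. They all vanish if and only if $A$ is $n$-dimensionally weakly amenable \cite[Corollary 2.11]{J97}, and a non-zero one is never a coboundary \cite[Proposition 2.9]{J97}. Fixing $f_n$ turns an $n$-cocycle into an $(n-1)$-cocycle. Hence $\FA(G)$ is $n$-dimensionally weakly amenable exactly when $n>\wdim(G)$, and $\cH^n(\FA(G),\FA(G)^*)\ne0$ whenever $1\le n\le\wdim(G)$.

\subsection{Coefficient functions}
Let $\lambda_G$ be the left regular representation of $G$. We use the following standard facts \cite{Eym,KL}.

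Each $f\in\FA(G)$ can be written as $\ip{\lambda_G(\cdot)\xi}{\eta}$, and $\norm f_\FA$ is the minimum of $\norm\xi\norm\eta$ over such expressions. In particular $\norm f_\infty\le\norm f_\FA$. Left and right translations act isometrically and strongly continuously on $\FA(G)$. If $\iota:S\to G$ is a continuous homomorphism, then
\begin{equation}\label{eq:pullback}
\norm{\chi\cdot(f\circ\iota)}_{\FA(S)}\le\norm\chi_{\FA(S)}\norm f_{\FA(G)} .
\end{equation}
If $L$ is a closed subgroup, restriction maps $\FA(G)$ onto $\FA(L)$ by Herz's theorem, so $\wdim(L)\le\wdim(G)$. If $G$ is a Lie group, then $C_c^\infty(G)$ is a dense subalgebra of $\FA(G)$ and the inclusion is continuous \cite[(3.26)]{Eym}.

\paragraph{Compact groups.}
If $G$ is compact, $\FA(G)$ is the $\ell^1$-sum of the coefficient spaces $\FA_\pi$ of its irreducible representations, each carrying the trace norm. With Haar measure normalized, Schur's orthogonality relations give $\norm f_2\le(\dim\pi)^{-1/2}\norm f_\FA$ for $f\in\FA_\pi$.

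\begin{lem}\label{l:compactLp}
Let $G$ be a compact connected Lie group, $Q$ a left-invariant differential operator, and $2\le p<\infty$. If $\norm{d\pi(Q)}\le C(\dim\pi)^{1/p}$ for all irreducible $\pi$, then $\norm{Qf}_p\le C\norm f_\FA$ for all $f\in C^\infty(G)$.
\end{lem}
\begin{proof}
For $g\in\FA_\pi$ we have $\norm g_p^p\le\norm g_2^2\norm g_\infty^{p-2}\le(\dim\pi)^{-1}\norm g_\FA^p$. Also $Q$ sends $\ip{\pi(\cdot)\xi}{\eta}$ to $\ip{\pi(\cdot)d\pi(Q)\xi}{\eta}$, so it acts on $\FA_\pi$ with norm at most $\norm{d\pi(Q)}$. Now sum over the Fourier series of $f$, which converges in $C^\infty(G)$.
\end{proof}

\subsection{From estimates to cocycles}
The next lemma is the last step in each of our constructions. If $S$ is connected and simply connected, the required map $\iota$ exists whenever the Lie algebra of $S$ embeds in that of $G$.

\begin{lem}[Extension and transfer]\label{l:transfer}
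Let $\iota:S\to G$ be a homomorphism of Lie groups with injective differential. Let $X_1,\dots,X_n$ be smooth complex vector fields on $S$, linearly independent at each point, and let $\mu\ne0$ be a finite positive measure on $S$ with compact support. Suppose that
\begin{equation}\label{eq:goal}
\Bigl|\int_S f_0\det(X_if_j)\,d\mu\Bigr|\le C\prod_{j=0}^n\norm{f_j}_{\FA(S)}
\qquad(f_0,\dots,f_n\in C_c^\infty(S)).
\end{equation}
Then $\wdim(G)\ge n$.
\end{lem}
\begin{proof}
Fix $s_0\in\supp\mu$. Choose $g_1,\dots,g_n\in C_c^\infty(G)$ such that $D=\det(X_i(g_j\circ\iota))$ equals $1$ at $s_0$. Choose $\psi\ge0$ in $C_c^\infty(S)$ with $\psi(s_0)>0$ and $\operatorname{Re}D>0$ on $\supp\psi$. For $f_j\in C_c^\infty(G)$ put
\[
T(f_0;f_1,\dots,f_n)=\int_S\psi\cdot(f_0\circ\iota)\det\bigl(X_i(f_j\circ\iota)\bigr)\,d\mu .
\]
This form is alternating and satisfies \eqref{eq:leibniz}. It is non-zero, as one sees by taking $f_j=g_j$ for $j\ge1$ and $f_0=1$ on $\iota(\supp\psi)$. The integral is unchanged if each $f_j\circ\iota$ is multiplied by a fixed $\chi\in C_c^\infty(S)$ equal to $1$ near $\supp\mu$. So $T$ is bounded for the norm of $\FA(G)$, by \eqref{eq:pullback} and \eqref{eq:goal}. Since $C_c^\infty(G)$ is a dense subalgebra, $T$ extends to an alternating $n$-cocycle.
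\end{proof}

\section{Johnson's estimate on $\SU(3)$}\label{s:su3}

We begin with a case in which the method of \cite[\S3]{CG1} needs little change. Johnson's derivation on $\FA(\SU(2))$ is bounded because $\norm{d\pi(X)}\le C\dim\pi$ for each $X$ in the Lie algebra. On $\SU(3)$ there is room to spare. The irreducible representation with Dynkin labels $(a,b)$ satisfies $\norm{d\pi(X)}\le C(a+b)$, while
\[
\dim\pi=\tfrac12(a+1)(b+1)(a+b+2)\ge\tfrac12(a+b)^2 .
\]
By Lemma~\ref{l:compactLp}, $\norm{Xf}_2\le C\norm f_\FA$. For linearly independent $X,Y\in\fsu(3)$, Cauchy--Schwarz now gives
\begin{equation}\label{eq:CS}
\Bigl|\int f_0\,(Xf_1\,Yf_2-Yf_1\,Xf_2)\,d\mu\Bigr|\le C\norm{f_0}_\FA\norm{f_1}_\FA\norm{f_2}_\FA ,
\end{equation}
where $\mu$ is Haar measure. Hence $\wdim(\SU(3))\ge2$.

This argument has two limitations. It gives nothing on $\SU(2)^n$, where no non-zero $X$ satisfies the hypothesis of Lemma~\ref{l:compactLp}. On $\SU(m)$, the $N$th symmetric power of $\C^m$ has dimension of order $N^{m-1}$, so estimating the derivatives one at a time in this way cannot take us past degree $m-1$. The next two sections address these points in turn.

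\section{Products of non-abelian groups}\label{s:product}

\paragraph{Outline of the construction.}
Fix $n$. On each of $n$ model groups $S_a$ we shall choose a vector field $X_a$ and a measure $\mu_a$. If $f_0,\dots,f_n$ are coefficient functions on $\prod_aS_a$, then
\[
\int f_0\,(X_1f_1)\cdots(X_nf_n)\,d(\mu_1\times\dots\times\mu_n)
\]
is a form in $2n+2$ vectors, and it is the tensor product of $n$ forms, one for each factor. In general, a tensor product of bounded multilinear forms need not be bounded on the Hilbert space tensor products. It is bounded, however, if the forms are dominated by bounded \emph{positive} ones; this device is familiar from the theory of Brascamp--Lieb inequalities. Our task is to find such positive majorants.

\begin{dfn}
Let $\cD_i$ be a dense subspace of a Hilbert space $\cH_i$, for $1\le i\le r$. An $r$-linear form $\Lambda$ on $\cD_1\times\dots\times\cD_r$ is \emph{dominated} if it can be written as
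\[
\Lambda(\xi_1,\dots,\xi_r)=\int_Y k\prod_i(J_i\xi_i)\circ p_i\,d\nu .
\]
Here $(Y,\nu)$ and $\Omega_i$ are $\sigma$-finite measure spaces, $J_i:\cH_i\to L^2(\Omega_i)$ is bounded and linear, $p_i:Y\to\Omega_i$ and $k:Y\to\C$ are measurable, and we require that
\begin{equation}\label{eq:dom}
\int_Y|k|\prod_iF_i\circ p_i\,d\nu\le C\prod_i\norm{F_i}_2
\qquad\text{for all measurable $F_i\ge0$.}
\end{equation}
\end{dfn}

\begin{lem}\label{l:tensor}
Dominated forms are bounded. If $\Lambda$ and $\Lambda'$ are dominated $r$-linear forms, then so is $\Lambda\otimes\Lambda'$, as a form on the subspaces $\cD_i\otimes\cD_i'$ of the Hilbert space tensor products.
\end{lem}
\begin{proof}
The first statement is clear. For the second, take the products of the measure spaces and maps, the kernel $k\otimes k'$, and the operators $J_i\otimes J_i'$. Given $F_i\ge0$ on $\Omega_i\times\Omega_i'$, put $\widetilde F_i(\omega')=\norm{F_i(\cdot,\omega')}_2$. Apply \eqref{eq:dom} on $Y$ with the point of $Y'$ fixed, and then on $Y'$ to the functions $\widetilde F_i$. By Tonelli's theorem this proves \eqref{eq:dom} for the product. The integral formula holds on elementary tensors by Fubini's theorem, and in general by multilinearity.
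\end{proof}

Our \emph{model groups} are $\SU(2)$ and the groups $V\rtimes_B\R$, where $V$ is a Euclidean space, $B\ne0$ is a linear operator on $V$, and
\[
(b,h)(b',h')=(b+e^{hB}b',h+h').
\]

\begin{prop}[Multilinear orthogonality]\label{p:multi}
Let $S$ be a model group. There are a nowhere vanishing vector field $X$, a finite positive measure $\mu\ne0$ with compact support, and a dense subspace $\cD\subset L^2(S)$ of smooth vectors, with the following properties. The space $\cD$ is invariant under $\lambda_S(\varphi)$ for $\varphi\in C_c^\infty(S)$, and the form
\[
\Lambda=\int_S(Xf_1)\prod_{j\ne1}f_j\,d\mu,\qquad
f_j=\ip{\lambda_S(\cdot)\xi_j}{\eta_j}\quad(0\le j\le n),
\]
is dominated as a function of $\xi_j\in\cD$ and $\overline{\eta_j}\in\overline{\cD}$.
\end{prop}

We prove this in the next two subsections.

\subsection{The solvable models}
Let $S=V\rtimes_B\R$. For $\lambda\in V$ and $t\in\R$ write $\lambda(t)=e^{-tB^T}\lambda$. In the coordinates $(c,t)\mapsto(e^{tB}c,t)$, left Haar measure is $dc\,dt$, and left multiplication by $(b,h)^{-1}$ sends $(c,t)$ to $(c-e^{-tB}b,t-h)$. After a Fourier transform in $c$, the regular representation therefore acts on $L^2(V\times\R)$ by
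\[
(\lambda_S(b,h)\xi)(\lambda,t)=e^{i\ip{\lambda(t)}{b}}\xi(\lambda,t-h).
\]
Take $\cD=C_c^\infty(V\times\R)$; this formula shows that it has the required smoothness and invariance. Choose $v$ with $Bv\ne0$, and let $X$ be differentiation in $b$ along $Bv$. Let $d\mu=\chi(b)1_{[0,1]}(h)\,db\,dh$, where $\chi\in C_c^\infty(V)$ is non-negative and non-zero. Integrating in $b$ first, we get
\[
\Lambda=\int_0^1\!\!\int_{(V\times\R)^{n+1}} k\,\prod_{j=0}^n\xi_j(\lambda_j,t_j-h)\overline{\eta_j(\lambda_j,t_j)}\;d\lambda\,dt\,dh ,
\]
where $k=i\ip{\lambda_1(t_1)}{Bv}\int\chi(b)e^{i\ip{\sum_j\lambda_j(t_j)}{b}}db$. In particular
\[
|k|\le C\,|B^T\lambda_1(t_1)|\,\Bigl(1+\Bigl|\sum\nolimits_j\lambda_j(t_j)\Bigr|\Bigr)^{-2}.
\]

We need one elementary estimate. If $\gamma$ is a curve in $V$ with $\gamma'=\pm B^T\gamma$, and $z\in V$, then
\begin{equation}\label{eq:curve}
\int_0^1\frac{|\gamma'(h)|}{(1+|\gamma(h)+z|)^2}\,dh\le C ,
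\end{equation}
with $C$ depending only on $B$. Indeed, each coordinate $\gamma_i'$ solves a fixed linear differential equation with constant coefficients. So it either vanishes identically or has a bounded number of zeros in $[0,1]$. On each interval where $\gamma_i$ is monotone, $\int|\gamma_i'|(1+|\gamma_i+z_i|)^{-2}\le2$. Summing over these intervals and over $i$ gives \eqref{eq:curve}.

To prove \eqref{eq:dom}, replace $\xi_j$ and $\overline{\eta_j}$ by non-negative functions $F_j$ and $F_j'$. By Cauchy--Schwarz, the resulting integral against $|k|$ is at most $(I_1I_2)^{1/2}$, where
\[
I_1=\int|k|\,F_1(\lambda_1,t_1-h)^2\prod_{j\ne1}F'_j(\lambda_j,t_j)^2,\qquad
I_2=\int|k|\,F'_1(\lambda_1,t_1)^2\prod_{j\ne1}F_j(\lambda_j,t_j-h)^2 .
\]
In $I_1$, substitute $s_1=t_1-h$. Then $h$ occurs only in $k$, and \eqref{eq:curve} applies with $\gamma(h)=\lambda_1(s_1+h)$ and $z=\sum_{j\ne1}\lambda_j(t_j)$. Thus $I_1\le C\norm{F_1}_2^2\prod_{j\ne1}\norm{F_j'}_2^2$.

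In $I_2$, substitute $s_j=t_j-h$ for $j\ne1$, and put $\gamma(h)=\lambda_1(t_1-h)$ and $z=\sum_{j\ne1}\lambda_j(s_j)$. Then
\[
B^T\lambda_1(t_1)=e^{-hB^T}\gamma'(h),\qquad \sum\nolimits_j\lambda_j(t_j)=e^{-hB^T}(\gamma(h)+z).
\]
The operators $e^{\pm hB^T}$ are uniformly bounded for $0\le h\le1$, so \eqref{eq:curve} gives $I_2\le C\norm{F_1'}_2^2\prod_{j\ne1}\norm{F_j}_2^2$. This proves Proposition~\ref{p:multi} for $V\rtimes_B\R$.

\subsection{The group $\SU(2)$}
Here coherent states \cite{Per} replace the Fourier transform. Let $\pi_N$ be the irreducible representation on $V_N=\operatorname{Sym}^N\C^2$. Let $du$ be the invariant probability measure on the unit sphere $S^3\subset\C^2$, and put $d_Nu=(N+1)\,du$. By Schur orthogonality, $\xi\mapsto\ip{\xi}{u^{\otimes N}}$ is an isometry of $V_N$ into $L^2(S^3,d_Nu)$, and
\begin{equation}\label{eq:coherent}
\ip{\pi_N(x)\xi}{\eta}=\iint\ip{\xi}{u^{\otimes N}}\,\overline{\ip{\eta}{w^{\otimes N}}}\,\ip{xu}{w}^N\,d_Nu\,d_Nw .
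\end{equation}
Given $N_0,\dots,N_n$, define a kernel on $(S^3)^{n+1}\times(S^3)^{n+1}$ by
\[
K(u,w)=\int_{\SU(2)}\prod_{j=0}^n\ip{xu_j}{w_j}^{N_j}\,dx .
\]

\begin{lem}\label{l:kernel}
For non-negative $F_j,F_j'\in L^2(S^3,d_{N_j}u)$,
\[
\int|K(u,w)|\prod_{j=0}^nF_j(u_j)F_j'(w_j)\,d_{N_j}u_j\,d_{N_j}w_j
\le\frac{C}{1+\max_jN_j}\prod_{j=0}^n\norm{F_j}_2\norm{F_j'}_2 ,
\]
where $C$ depends only on $n$.
\end{lem}
\begin{proof}
Relabel so that $N_0$ is the largest of the $N_j$. We claim that for all $w_0,u_1,\dots,u_n$,
\begin{equation}\label{eq:schur}
\int|K(u,w)|\,d_{N_0}u_0\,d_{N_1}w_1\cdots d_{N_n}w_n\le\frac C{N_0+1}.
\end{equation}
Since $K(w,u)=\overline{K(u,w)}$, the same bound then holds with $u$ and $w$ exchanged. The lemma follows from these two bounds by Cauchy--Schwarz, with $F_0',F_1,\dots,F_n$ in one factor and $F_0,F_1',\dots,F_n'$ in the other.

To prove \eqref{eq:schur} we use a rescaling familiar from Kempf--Ness theory \cite{KN}. The integral defining $K$ is unchanged when every $u_j$ is replaced by $gu_j$, with $g\in\SU(2)$. It is holomorphic in $g$, so this remains true for $g\in\SL(2,\C)$. Consider the traceless Hermitian matrix
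\[
\Sigma=\sum\nolimits_jN_j\bigl(u_ju_j^*-\tfrac12I\bigr).
\]
Choose a Hermitian $H$ with eigenvalues $\pm1$ such that $\Sigma=-\norm\Sigma H$. Put $\tau=(N_0+1)^{-1/2}$ and $g=e^{\tau H}$. For a unit vector $v$, Hoeffding's lemma gives
\[
\norm{gv}^2=\cosh2\tau+\ip{Hv}{v}\sinh2\tau\le\exp\bigl(2\tau\ip{Hv}{v}+2\tau^2\bigr).
\]
Now $\sum_jN_j\ip{Hu_j}{u_j}=\operatorname{Tr}(H\Sigma)=-2\norm\Sigma$ and $\tau^2\sum_jN_j\le n+1$. Writing $\tilde u_j=gu_j/\norm{gu_j}$, which does not depend on $w$, we obtain
\[
|K(u,w)|\le e^{n+1}e^{-2\tau\norm\Sigma}\int_{\SU(2)}\prod_j|\ip{x\tilde u_j}{w_j}|^{N_j}\,dx .
\]
For a unit vector $v$, the quantity $|\ip vw|^2$ is uniformly distributed on $[0,1]$, so $\int|\ip vw|^N\,dw=2/(N+2)$. Integration in $w_1,\dots,w_n$ therefore contributes at most $2^n$, after which integration in $x$ contributes $2/(N_0+2)$.

It remains to check that $\int e^{-2\tau\norm\Sigma}\,d_{N_0}u_0\le C$, and we may assume $N_0\ge1$. Write $\Sigma=N_0(\zeta-\zeta')$, where $\zeta'$ is fixed and $\zeta=u_0u_0^*-\frac12I$ is uniformly distributed on a $2$-sphere. The set where $\norm{\zeta-\zeta'}\le\rho$ has measure at most $C\rho^2$. Hence $\int e^{-2\tau\norm\Sigma}\,du_0\le C(\tau N_0)^{-2}\le C/(N_0+1)$, as required.
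\end{proof}

Now let $\mu$ be Haar measure and $X$ a non-zero left-invariant vector field. Write $L^2(\SU(2))=\bigoplus_{\beta\in I}V_{N(\beta)}$, and let $\cD$ be the algebraic direct sum. Put $\Omega=I\times S^3$, with the measure $d_{N(\beta)}u$ on $\{\beta\}\times S^3$. The isometries above combine into an isometry $J:L^2(\SU(2))\to L^2(\Omega)$.

Use $J$, or its conjugate, for every vector except $\xi_1$. For $\xi_1$, use $J$ composed with the bounded operator $\bigoplus_\beta(N(\beta)+1)^{-1}d\pi_{N(\beta)}(X)$. By \eqref{eq:coherent}, $\Lambda$ is then a sum over $(\beta_0,\dots,\beta_n)\in I^{n+1}$ of integrals against the kernel $(N_1+1)K$, where $N_j=N(\beta_j)$. By Lemma~\ref{l:kernel}, the left side of \eqref{eq:dom} is at most
\[
C\prod_{j=0}^n\sum_{\beta\in I}\norm{F_j(\beta,\cdot)}_2\norm{F_j'(\beta,\cdot)}_2\le C\prod_{j=0}^n\norm{F_j}_2\norm{F_j'}_2 .
\]
This completes the proof of Proposition~\ref{p:multi}.

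\subsection{Assembling the cocycle}
\begin{thm}\label{t:product}
Let $G$ be a Lie group whose Lie algebra contains a direct sum of $n$ non-abelian Lie algebras. Then $\FA(G)$ has a non-zero alternating $n$-cocycle.
\end{thm}
\begin{proof}
As in \cite{LLSS}, we pass to minimal non-abelian subalgebras. A solvable one has an ideal of codimension one, which is abelian by minimality, so it is the Lie algebra of some $V\rtimes_B\R$. A non-solvable one is semisimple by Levi's theorem. It is compact, since otherwise it would contain the $ax+b$ algebra (see \cite[\S5]{CG1}), and hence it is $\fsu(2)$. So there are model groups $S_1,\dots,S_n$ and a homomorphism from $S=\prod_aS_a$ to $G$ with injective differential.

Take $X_a$, $\mu_a$ and $\cD_a$ from Proposition~\ref{p:multi}. Let $\mu$ be the product measure and $\cD$ the algebraic tensor product. We claim that
\begin{equation}\label{eq:prodest}
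\Bigl|\int_Sf_0\prod_{a=1}^nX_af_a\,d\mu\Bigr|\le C\prod_{j=0}^n\norm{\xi_j}\norm{\eta_j}
\end{equation}
whenever $f_j=\ip{\lambda_S(\cdot)\xi_j}{\eta_j}$ with $\xi_j,\eta_j\in\cD$. Indeed, on elementary tensors the integral splits into $n$ factors. The $a$th is the form of Proposition~\ref{p:multi} for $S_a$, with the indices $1$ and $a$ exchanged. So the claim follows from Lemma~\ref{l:tensor}.

Next let $f\in C_c^\infty(S)$, and write $f=\ip{\lambda_S(\cdot)\xi}{\eta}$ with $\norm\xi\norm\eta=\norm f_\FA$. Let $\varphi$ be a tensor product of non-negative test functions of integral $1$. As $\supp\varphi$ shrinks to the identity, the functions
\[
\ip{\lambda_S(x)\lambda_S(\varphi)\xi}{\eta}=\int\varphi(y)f(xy)\,dy
\]
converge to $f$ in $C^1$ on compact sets. For fixed $\varphi$, the left side depends continuously on $(\xi,\eta)$ in that topology. Moreover $\lambda_S(\varphi)$ is a contraction preserving $\cD$. Thus $f$ is a local $C^1$-limit of coefficient functions of vectors $\xi',\eta'\in\cD$ with $\norm{\xi'}\norm{\eta'}\le\norm f_\FA$.

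It follows that \eqref{eq:prodest} holds for all $f_j\in C_c^\infty(S)$, with $\prod_j\norm{f_j}_\FA$ on the right. Summing with signs over the permutations of $f_1,\dots,f_n$ gives \eqref{eq:goal}, and Lemma~\ref{l:transfer} applies.
\end{proof}

\section{The groups $\SU(m)$ and $\SL(m,\R)$}\label{s:minors}

\paragraph{Outline of the construction.}
Write $m=k+l$ with $k\le l$. The entries of the upper right $k\times l$ block give $kl$ commuting vector fields. A $k\times k$ minor in these fields is a differential operator of order $k$, and it annihilates the most degenerate representations, such as the symmetric powers when $k\ge2$. Because of this cancellation, the orthogonality relations show that it maps $\FA(G)$ into $L^l$. We first explain why such linear estimates control the whole $kl\times kl$ Jacobian.

\subsection{Reduction to linear estimates}
Let $E=\bigoplus_aM_{k_a\times l_a}(\C)$ be a finite direct sum, with $1\le k_a\le l_a$, and let $n=\dim E$. Denote the coordinates by $z_\alpha$, where $\alpha=(a,i,j)$ and the column index $j$ is taken modulo $l_a$. Let $\Delta_{a,s}$ be the $k_a\times k_a$ minor of the $a$th block on columns $s+1,\dots,s+k_a$, and put
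\[
\Delta=\prod_a\prod_{s=1}^{l_a}\Delta_{a,s}.
\]
This is a homogeneous polynomial of degree $n$ on $E$. The next lemma is a quantitative form of the semistability of the determinant. Its proof is a leading-term argument, in the spirit of Meshulam's work on spaces of matrices \cite{Mes}.

\begin{lem}\label{l:det}
There is a finite set $F\subset\C^n$ such that every linear map $M:\C^n\to E$ satisfies
\[
|\det M|\le C\sum_{t\in F}|\Delta(Mt)| ,
\]
with $C$ independent of $M$.
\end{lem}
\begin{proof}
For a polynomial on $\C^n$, let $\norm\cdot$ be the supremum of its modulus on the Euclidean unit ball. On polynomials of degree at most $n$, this norm is equivalent to the sum of the moduli of the values on $F=\{0,\dots,n\}^n$. By compactness, $\norm P\norm{P'}\le C\norm{PP'}$ for polynomials of bounded degree. It therefore suffices to show that
\begin{equation}\label{eq:detminors}
|\det M|\le C\prod_{a,s}\norm{\Delta_{a,s}\circ M}.
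\end{equation}

Choose real numbers $x_{a,i}$ and $y_{a,j}$ so that the weights $w(a,i,j)=x_{a,i}+y_{a,j}$ are distinct. Index the coordinates of $\C^n$ by the same triples. Both sides of \eqref{eq:detminors} are unchanged by a unitary change of the variable $t$. So, by Gram--Schmidt, we may assume that
\[
(Mt)_\alpha=c_\alpha t_\alpha+\sum_{w(\beta)>w(\alpha)}m_{\alpha\beta}t_\beta .
\]
All monomials of $\Delta_{a,s}$ have the same total weight. When we substitute $z=Mt$, any term involving some $m_{\alpha\beta}$ has strictly larger weight. Hence the coefficient of $\prod_it_{(a,i,s+i)}$ in $\Delta_{a,s}\circ M$ is $\prod_ic_{(a,i,s+i)}$, and the modulus of this product is at most $C\norm{\Delta_{a,s}\circ M}$. Multiply over $a$ and $s$. Each $c_\alpha$ occurs exactly once and $|\det M|=\prod_\alpha|c_\alpha|$, so \eqref{eq:detminors} follows.
\end{proof}

\begin{prop}[The key estimate]\label{p:key}
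Let $X=(X_\alpha)$ be commuting complex vector fields on a Lie group $S$, indexed by the coordinates of $E$, and let $\mu$ be a finite positive measure. Suppose that $\Delta=\pm R_1\cdots R_p$, where the $R_i$ are non-constant homogeneous polynomials satisfying
\[
\norm{R_i(X)f}_{L^p(\mu)}\le C\norm f_\FA\qquad(f\in C_c^\infty(S)).
\]
Then $\int|\det(X_\alpha f_j)|\,d\mu\le C\prod_{j=1}^n\norm{f_j}_\FA$ for all $f_1,\dots,f_n\in C_c^\infty(S)$. In particular \eqref{eq:goal} holds.
\end{prop}
\begin{proof}
Write $Xf$ for the $E$-valued function $(X_\alpha f)$. Let $R$ be one of the $R_i$, and let $r$ be its degree. Apply the operator $R(X)$ to $(f-f(x))^r$ and evaluate at $x$. Only the terms in which every factor is differentiated survive. Since $R(X)1=0$, this gives
\[
r!\,R(Xf)=\sum_{j=1}^r\binom rj(-f)^{r-j}\,R(X)(f^j).
\]
As $\FA(S)$ is a Banach algebra, we get $\norm{R(Xf)}_{L^p(\mu)}\le C\norm f_\FA^r$. By H\"older's inequality,
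\[
\int|\Delta(Xf)|\,d\mu\le C\norm f_\FA^n .
\]
By homogeneity we may assume that $\norm{f_j}_\FA\le1$ for all $j$. Put $f_t=\sum_jt_jf_j$. At each point $x$, apply Lemma~\ref{l:det} to the map $t\mapsto Xf_t(x)$. Integrating in $x$, we obtain
\[
\int|\det(X_\alpha f_j)|\,d\mu\le C\sum_{t\in F}\int|\Delta(Xf_t)|\,d\mu\le C .\qedhere
\]
\end{proof}

\subsection{Minors in representations of $\SU(m)$}
Let $m=k+l$ with $1\le k\le l$. The matrix units $e_{ij}$ with $i\le k<j$ are commuting elements of $\fsl(m,\C)$. By a \emph{minor} we now mean a minor of this $k\times l$ array, computed in the enveloping algebra.

\begin{lem}\label{l:su}
If $Q$ is a minor of order $k$, then $\norm{d\pi(Q)}^l\le C\dim\pi$ for every irreducible representation $\pi$ of $\SU(m)$.
\end{lem}
\begin{proof}
Let $\pi$ act on $V_\lambda$, with highest weight given by integers $\lambda_1\ge\dots\ge\lambda_m$. Subtracting a constant, we arrange that $\lambda_{\lceil m/2\rceil}=0$. Let $\tau_1\ge\dots\ge\tau_m$ be the numbers $|\lambda_a|$ in decreasing order, and put $\tau_{m+1}=0$.

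We use two facts about dominant weights $\nu$ and $\nu'$. First, $V_{\nu+\nu'}$ is a subrepresentation of $V_\nu\otimes V_{\nu'}$. Second, a minor of order $j$ acts on a tensor product as a sum of at most $4^j$ terms $\pm Q'\otimes Q''$, where $Q'$ and $Q''$ are minors whose orders add up to $j$. This is the usual expansion of the determinant of a sum of matrices with commuting entries.

\smallskip\noindent\emph{Step 1. If $\nu$ has at most $r$ non-zero entries, minors of order greater than $r$ vanish on $V_\nu$.}
Suppose first that the entries are non-negative. Then $V_\nu$ lies in a tensor product of $r$ symmetric powers of $\C^m$, so it consists of polynomials in variables $z_{ic}$, where $i\le m$ and $c\le r$. Here $e_{ij}$ acts as $\sum_{c\le r}z_{ic}\,\partial/\partial z_{jc}$. For $i\le k<j$ the operators $z_{ic}$ and $\partial/\partial z_{jc}$ all commute. Our array is thus a product of a $k\times r$ matrix and an $r\times l$ matrix over a commutative ring, and the assertion follows. The case of non-positive entries follows by duality. In general, split $\nu$ into its positive and negative parts and use the two facts above.

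\smallskip\noindent\emph{Step 2. We have $\norm{d\pi(Q)}\le C\tau_1\cdots\tau_k$.}
For $0\le r\le m$ define a dominant weight by
\[
\lambda^{(r)}_a=\operatorname{sign}(\lambda_a)\max(|\lambda_a|-\tau_{r+1},0).
\]
It has at most $r$ non-zero entries, and $\lambda^{(0)}=0$, $\lambda^{(m)}=\lambda$. The difference $\nu=\lambda^{(r)}-\lambda^{(r-1)}$ is dominant, because $\nu_a$ is a non-decreasing function of $\lambda_a$. Its entries have modulus at most $\tau_r$, so each $e_{ij}$ has norm at most $C\tau_r$ on $V_\nu$.

We show by induction on $r$ that minors of order $j$ have norm at most $C\tau_1\cdots\tau_j$ on $V_{\lambda^{(r)}}$. This is trivial for $j=0$, and follows from Step~1 for $j>r$. If $1\le j\le r$, embed $V_{\lambda^{(r)}}$ in $V_{\lambda^{(r-1)}}\otimes V_\nu$. This gives the bound
\[
C\sum_{i=0}^j\tau_1\cdots\tau_i\,\tau_r^{\,j-i}\le C\tau_1\cdots\tau_j .
\]

\smallskip\noindent\emph{Step 3. We have $(\tau_1\cdots\tau_k)^l\le C\dim\pi$.}
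We may assume $\tau_k>0$. Fix $r\le k$, and cut $\{1,\dots,m\}$ into intervals at every place where $\lambda_a-\lambda_{a+1}\ge\tau_r/m$. On the interval containing $\lceil m/2\rceil$ we have $|\lambda_a|<\tau_r$, so this interval has at most $m-r$ elements. Every other interval has at most $m/2\le m-r$ elements.

Let $x$ be the size of the largest interval. The number of pairs $a<b$ lying in different intervals is at least $x(m-x)$ if $x\ge m/2$, and at least $m^2/4$ otherwise. In both cases it is at least $r(m-r)\ge rl$. So, for each $r\le k$, at least $rl$ of the differences $\lambda_a-\lambda_b$ are at least $\tau_r/m$. Listing the differences in decreasing order and using Weyl's dimension formula, we get
\[
\prod_{r=1}^k(\tau_r/m)^l\le\prod_{a<b}(1+\lambda_a-\lambda_b)\le C\dim\pi .
\]
Steps 2 and 3 together prove the lemma.
\end{proof}

\subsection{Orthogonality estimates for semidirect products}
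For $\SL(m,\R)$ we work on a matrix version of the $ax+b$ group. The calculation of \cite[\S4.2]{CG1} uses Plancherel's theorem in the translation variable, followed by integration along an orbit of the dilations. We need a local $L^p$-version of it.

Let a Lie group $H$ act linearly on a Euclidean space $V$, and put $S=V\rtimes H$. Fix a compact neighbourhood $K$ of the identity in $H$. Let $\mu$ be the restriction of $db\,dh$ to $\{|b|\le1\}\times K$, where $dh$ is left Haar measure. For a polynomial $q$ on $V$ we write, following H\"ormander, $\tilde q=\sum_\beta|\partial^\beta q|$, the sum being over all multi-indices.

\begin{lem}\label{l:semidirect}
Let $q\ne0$ be a homogeneous polynomial on $V$, and let $2\le p<\infty$. Suppose that
\begin{equation}\label{eq:orbit}
\operatorname{meas}\{h\in K:|h^T\lambda-z|\le1\}\le C\,\tilde q(\lambda)^{-p}\qquad(\lambda,z\in V).
\end{equation}
Then $\norm{q(\partial_b)f}_{L^p(\mu)}\le C\norm f_\FA$ for all $f\in C_c^\infty(S)$.
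\end{lem}
\begin{proof}
After a Fourier transform on $V$, the regular representation acts on $L^2(V;L^2(H))$ by
\[
(\lambda_S(b,h)\xi)(\lambda)=e^{i\ip\lambda b}\,|\det h|^{1/2}\,\lambda_H(h)\,\xi(h^T\lambda),
\]
where the determinant and transpose refer to the action on $V$. So if $\norm f_\FA=1$, there are non-negative unit vectors $u,v\in L^2(V)$ such that
\[
f(b,h)=\int e^{i\ip\lambda b}F_h(\lambda)\,d\lambda,\qquad |F_h(\lambda)|\le C\,u(h^T\lambda)\,v(\lambda)\quad(h\in K).
\]
Take $\chi\in C_c^\infty(V)$ equal to $1$ on the unit ball, and let $\kappa(z)=(1+|z|)^{-\dim V-1}$. Taylor's formula gives $|q(\lambda')|\le C(1+|\lambda-\lambda'|)^{\deg q}\,\tilde q(\lambda)$, and $\widehat\chi$ decreases rapidly. Hence, for $h\in K$, the Fourier transform of $\chi\cdot q(\partial_b)f(\cdot,h)$ has modulus at most $C\tilde q\cdot(\kappa*|F_h|)$. By Cauchy--Schwarz and compactness of $K$, this is at most $C\tilde q\,\Phi_h$, where
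\[
\Phi_h(\lambda)^2=(\kappa*u^2)(h^T\lambda)\,(\kappa*v^2)(\lambda).
\]
Note that $\norm{\Phi_h}_1\le C$. The inequalities of Hausdorff--Young and H\"older therefore give
\[
\norm{\chi\cdot q(\partial_b)f(\cdot,h)}_p^p\le C\norm{\tilde q\,\Phi_h}_{p'}^p
\le C\norm{\Phi_h}_1^{p-2}\int\tilde q^{\,p}\Phi_h^2\,d\lambda\le C\int\tilde q^{\,p}\Phi_h^2\,d\lambda .
\]
Covering $V$ by a lattice of unit balls, we see from \eqref{eq:orbit} that $\int_K\kappa(h^T\lambda-z)\,dh\le C\tilde q(\lambda)^{-p}$ for all $z$. Thus $\int_K(\kappa*u^2)(h^T\lambda)\,dh\le C\tilde q(\lambda)^{-p}$, and
\[
\int_K\int\tilde q^{\,p}\Phi_h^2\,d\lambda\,dh\le C\int\kappa*v^2\,d\lambda\le C.\qedhere
\]
\end{proof}

\begin{eg}\label{e:orbits}
Condition \eqref{eq:orbit} holds in the following cases. In each, $H$ is the simply connected cover of the identity component of the linear group described.
\begin{enumerate}
\item[(a)] Let $V=M_{k\times l}(\R)$ with $k\le l$ and $l\ge2$, and let $\GL(l,\R)$ act so that the transposed action is $\lambda\mapsto\lambda h$. Let $q$ be a $k\times k$ minor and $p=l$. The derivatives of $q$ are zero or minors up to sign, so $\tilde q(\lambda)\le C\prod_{i\le k}(1+\sigma_i)$, where the $\sigma_i$ are the singular values of $\lambda$. By the singular value decomposition there is an orthogonal matrix $O$ such that the condition $|\lambda h-z|\le1$ confines the $i$th row of $Oh$ to a ball of radius $1/\sigma_i$. The rows are also bounded, and on compact sets Haar measure is comparable to Lebesgue measure. So the measure in \eqref{eq:orbit} is at most $C\prod_{i\le k}(1+\sigma_i)^{-l}$.
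\item[(b)] Let $\C^\times$ act on $V=\C$, or let $\mathrm{SO}(3)$ act on $V=\R^3$. Let $q$ be linear and $p=2$. For $|\lambda|\ge1$ the measure in \eqref{eq:orbit} is bounded by a constant times the area of a disc, or of a spherical cap, of radius $C/|\lambda|$.
\item[(c)] Let $V=\R^2$, with transposed action $(\lambda_1,\lambda_2)\mapsto(a\lambda_1+c\lambda_2,\,a^2\lambda_2)$ for $a>0$ and $c\in\R$. Let $q(\lambda)=\lambda_2$ and $p=2$. The condition in \eqref{eq:orbit} confines first $a$, and then $c$, to an interval of length $C/(1+|\lambda_2|)$.
\end{enumerate}
\end{eg}

\subsection{The cocycles}
\begin{thm}\label{t:quadratic}
Let $G$ be a Lie group with Lie algebra $\fg$.
\begin{enumerate}
\item[(i)] If $\fg$ contains $\fsu(m)$ or $\fsl(m,\R)$, then $\wdim(G)\ge\lfloor m^2/4\rfloor$.
\item[(ii)] If $\fg$ contains $\bigoplus_a\fsu(2k_a)$, with every $k_a$ even, then $\wdim(G)\ge\sum_ak_a^2$.
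\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{l:transfer}, it is enough to verify the hypothesis of Proposition~\ref{p:key} for independent vector fields on a suitable simply connected group $S$.

(i) The case $m=2$ is covered by Theorem~\ref{t:product}. For $m\ge3$, put $k=\lfloor m/2\rfloor$ and $l=\lceil m/2\rceil\ge2$, so that $kl=\lfloor m^2/4\rfloor$. Take $E=M_{k\times l}(\C)$ and $p=l$, and let $R_1,\dots,R_l$ be the minors whose product is $\Delta$.

For $\fsu(m)$, use Haar measure on $S=\SU(m)$ and the left-invariant fields $e_{ij}$ with $i\le k<j$. The required estimates follow from Lemmas~\ref{l:su} and~\ref{l:compactLp}.

In $\fsl(m,\R)$, the block matrices
\[
\begin{pmatrix}-k^{-1}(\operatorname{Tr}Y)I_k&b\\0&Y\end{pmatrix}
\]
form a subalgebra, in which $Y$ acts on $b$ by $b\mapsto-b\,(Y+k^{-1}(\operatorname{Tr}Y)I_l)$. The map $Y\mapsto-(Y+k^{-1}(\operatorname{Tr}Y)I_l)^T$ is an automorphism of $\mathfrak{gl}(l,\R)$. So this subalgebra is the Lie algebra of the group $S$ in Example~\ref{e:orbits}(a). Use the fields $\partial/\partial b_{ij}$ and Lemma~\ref{l:semidirect}.

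(ii) Take $S=\prod_a\SU(2k_a)$ and $E=\bigoplus_aM_{k_a\times k_a}(\C)$, with the same fields on each factor as above. Let $D_a$ be the determinant of the $a$th block. Then $\Delta=\pm R^2$, where $R=\prod_aD_a^{k_a/2}$. For an irreducible representation $\pi=\bigotimes_a\pi_a$, Lemma~\ref{l:su} gives
\[
\norm{d\pi(R(X))}\le C\prod_a(\dim\pi_a)^{1/2}=C(\dim\pi)^{1/2}.
\]
So Lemma~\ref{l:compactLp} applies with $p=2$.
\end{proof}

\section{Vanishing above half the dimension}\label{s:vanishing}

We now test an arbitrary cocycle on coefficient functions which are supported in a ball of radius about $\delta$ and oscillate at frequency $\delta^{-2}$. Each derivative contributes $\delta^{-2}$, while the volume contributes $\delta^{\dim G}$. Half the dimension also appears in a related result of Park and Samei \cite{PS}, on weak synthesis of the anti-diagonal.

Use left translation to regard $df(x)$ as an element of $\fg_\C^*$. The following routine lemma is proved in the appendix.

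\begin{lem}\label{l:smooth}
Let $G$ be a Lie group with $\wdim(G)\ge n\ge1$. Then there are an alternating $n$-cocycle $T$ on $\FA(G)$ and a smooth function $P:G\to\bigwedge^n\fg_\C$, with $P(e)\ne0$, such that
\[
T(f_0;f_1,\dots,f_n)=\int_Gf_0\,\ip{P}{df_1\wedge\dots\wedge df_n}\,dx\qquad(f_j\in C_c^\infty(G)).
\]
\end{lem}

\begin{thm}\label{t:vanishing}
Let $G$ be a Lie group whose Lie algebra is a direct sum of ideals $\fg_1,\dots,\fg_r$. Then
\[
\wdim(G)\le\sum_{a=1}^r\bigl\lfloor\tfrac12\dim\fg_a\bigr\rfloor .
\]
In particular, $\wdim(G)\le\frac12\dim G$ for every Lie group $G$.
\end{thm}
\begin{proof}
Take $n$, $T$ and $P$ as in Lemma~\ref{l:smooth}. Let $d=\dim\fg_1$, and suppose $d/2<k\le n$. We show that the form $P(e)$ vanishes whenever $k$ of its arguments lie in $\fg_1^*$. The same argument applies to each $\fg_a$. The theorem follows, because $P(e)$ is non-zero on some $n$-tuple from a basis adapted to $\fg^*=\bigoplus_a\fg_a^*$.

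Near the identity, $G$ is isomorphic to a product $G_1\times G'$, where $G_1$ has Lie algebra $\fg_1$. Coefficient functions of vectors with small support can be computed in this product. Fix a non-zero $\zeta\ge0$ in $C_c^\infty(\fg_1)$. For $\ell\in\fg_1^*$ and small $\delta>0$, define a function supported near the identity of $G_1$ by
\[
\xi_{\delta,\ell}(\exp\delta Z)=\delta^{-d/2}\zeta(Z)e^{-i\ell(Z)/\delta},
\]
and put $u_{\delta,\ell}=\ip{\lambda_{G_1}(\cdot)\xi_{\delta,\ell}}{\xi_{\delta,\ell}}$. The norms $\norm{\xi_{\delta,\ell}}_2$ stay bounded as $\delta\to0$. By the Baker--Campbell--Hausdorff formula,
\[
\delta^{-1}\log\bigl(\exp(-\delta Y)\exp(\delta Z)\bigr)=Z-Y+\delta\,\Gamma(\delta,Y,Z),
\]
where $\Gamma$ is smooth up to $\delta=0$ for $Y,Z$ in bounded sets. Let $\rho$ be the density of Haar measure in exponential coordinates, with $\rho(0)=1$. Then $u_{\delta,\ell}(\exp\delta Y)=e^{i\ell(Y)/\delta}w_{\delta,\ell}(Y)$, where
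\[
w_{\delta,\ell}(Y)=\int\zeta(Z-Y+\delta\Gamma)\,\zeta(Z)\,e^{-i\ell(\Gamma)}\rho(\delta Z)\,dZ .
\]
These functions are supported in a fixed compact set, and converge in $C^1$ to $w_{0,\ell}$ as $\delta\to0$. The limit depends continuously on $\ell$, and $w_{0,0}$ is non-negative and non-zero.

Let $\ell_1,\dots,\ell_k\in\fg_1^*$ and put $\ell_0=-(\ell_1+\dots+\ell_k)$. By multilinearity we may take them so small that
\[
\theta:=\int\prod_{j=0}^kw_{0,\ell_j}(Y)\,dY\ne0 .
\]
Let $v=\ip{\lambda_{G'}(\cdot)\eta}{\eta}$, where $\eta\ge0$ is a non-zero test function with small support. For $0\le j\le k$, put $f_j=u_{\delta,\ell_j}\otimes v$. These functions stay bounded in $\FA(G)$. At the point $(\exp\delta Y,y)$ we have, uniformly,
\[
df_j=\delta^{-2}e^{i\ell_j(Y)/\delta}\bigl(i\,w_{\delta,\ell_j}(Y)\,v(y)\,\ell_j+O(\delta)\bigr).
\]
Fix any $f_{k+1},\dots,f_n\in C_c^\infty(G)$. In the integral for $T$ the oscillating factors cancel, since $\sum_{j=0}^k\ell_j=0$. Therefore $\delta^{2k-d}\,T(f_0;f_1,\dots,f_n)$ converges to
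\[
i^k\theta\int_{G'}v(y)^{k+1}\,\ip{P}{\ell_1\wedge\dots\wedge\ell_k\wedge df_{k+1}\wedge\dots\wedge df_n}(e,y)\,dy .
\]
As $T$ is bounded and $2k>d$, this limit is zero. Divide by $\int v^{k+1}$ and let the support of $\eta$ shrink to the identity. We obtain
\[
\ip{P(e)}{\ell_1\wedge\dots\wedge\ell_k\wedge df_{k+1}(e)\wedge\dots\wedge df_n(e)}=0 .
\]
The last $n-k$ covectors are arbitrary, so the proof is complete.
\end{proof}

\begin{cor}\label{c:exact}
Suppose that the Lie algebra of $G$ is the direct sum of an abelian algebra and $n$ non-abelian algebras of dimension at most $3$. Then $\wdim(G)=n$.
\end{cor}
\begin{proof}
Split the abelian summand into lines, and apply Theorems~\ref{t:product} and~\ref{t:vanishing}.
\end{proof}

Thus Johnson's conditions are all distinct on the class of Fourier algebras. Powers of the $ax+b$ group, with or without an extra factor $\R$, attain the value $\lfloor\frac12\dim G\rfloor$ in every dimension.

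\section{Applications to semisimple and compact groups}\label{s:structure}

Our reference for real semisimple Lie algebras and their classification is \cite[Chapter VI and Appendix C]{Knapp}. We first treat the small groups which the preceding theorems miss.

\begin{prop}\label{p:small}
If the Lie algebra of $G$ is $\fsl(2,\C)$, $\R^3\rtimes\fso(3)$ or $\fsu(2,1)$, then $\wdim(G)\ge2$.
\end{prop}
\begin{proof}
As in \eqref{eq:CS}, it suffices to find two independent vector fields satisfying an $L^2$-estimate, and then to use Lemma~\ref{l:transfer}. In the first two cases they are supplied by Lemma~\ref{l:semidirect} and Example~\ref{e:orbits}(b); for $\fsl(2,\C)$ we use the Borel subalgebra.

Now let $\fg=\fsu(2,1)$. For $W\in\fg$, let $\widetilde W$ be the corresponding right-invariant field. Let $\mathfrak i$ be the space of those $W$ such that, for every compact $L\subset G$,
\[
\norm{\widetilde Wf}_{L^2(L)}\le C_L\norm f_\FA\qquad(f\in C_c^\infty(G)).
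\]
Left translations preserve the Fourier norm, so $\mathfrak i$ is $\operatorname{Ad}$-invariant. Since $\fg$ is simple, it is enough to show that $\mathfrak i\ne0$.

The solvable part of the Iwasawa decomposition of $\fg$ has a basis $U,X,Y,Z$ whose non-zero brackets are
\[
[U,X]=X,\qquad [U,Y]=Y,\qquad [U,Z]=2Z,\qquad [X,Y]=Z.
\]
With $V=\R Y+\R Z$, this is the Lie algebra of the group $S$ in Example~\ref{e:orbits}(c). Let $\iota:S\to G$ be the associated homomorphism. On $S$, differentiation in $b$ along $Z$ is right-invariant. So Lemma~\ref{l:semidirect} and \eqref{eq:pullback}, applied to right translates of $f$, give
\[
\int_S|\widetilde Zf(\iota(s)y)|^2\,d\mu(s)\le C\norm f_\FA^2\qquad(y\in G).
\]
Integrate over $y$ in the compact set $\iota(\supp\mu)^{-1}L$. By left invariance of Haar measure, the left side becomes at least $\mu(S)\norm{\widetilde Zf}_{L^2(L)}^2$. Hence $Z\in\mathfrak i$.
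\end{proof}

\begin{thm}\label{t:semisimple}
There is an absolute constant $c>0$ such that the following hold for every Lie group $G$ with semisimple Lie algebra.
\begin{enumerate}
\item[(i)] $c\dim G\le\wdim(G)\le\frac12\dim G$.
\item[(ii)] $\FA(G)$ is $2$-dimensionally weakly amenable if and only if $\dim G\le3$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bound in (i), and the ``if'' part of (ii), follow from Theorem~\ref{t:vanishing}.

For the lower bound in (i), call a simple ideal of $\fg$ \emph{large} if it is a classical complex algebra of rank $r\ge8$, or a real form of one. A large ideal has real dimension at most $6r^2$, and it contains $\fsu(\lfloor r/2\rfloor)$. To check the latter, note that
\begin{itemize}
\item $\fsl(r+1,\R)$ and $\fso(p,q)$ contain $\fso(r)$;
\item $\fsu(p,q)$ and $\fsp(p,q)$ contain $\fsu(\max(p,q))$;
\item $\fsl(j,\mathbb H)$, for which $r=2j-1$, contains $\fsu(j)$;
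\item $\fsp(2r,\R)$ and $\fso^*(2r)$ contain $\fsu(r)$;
\item a complex algebra contains its real forms.
\end{itemize}
So a large ideal contains $\fsu(2k)$ with $k=2\lfloor r/8\rfloor\ge r/8$, and its dimension is at most $384k^2$. By Theorem~\ref{t:quadratic}(ii), the large ideals have total dimension at most $384\wdim(G)$. Every other simple ideal has dimension at most $496$, and by Theorem~\ref{t:product} there are at most $\wdim(G)$ of them. Thus $c=1/880$ will do; we have not tried to optimize it.

Finally suppose $\dim G>3$; we must show that $\wdim(G)\ge2$. If $\fg$ is not simple, use Theorem~\ref{t:product}. So let $\fg$ be simple, with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ (where $\mathfrak k=\fg$ in the compact case). If $\dim[\mathfrak k,\mathfrak k]>3$, then $[\mathfrak k,\mathfrak k]$ is compact semisimple of rank at least $2$. It therefore contains $\fsu(3)$ or $\fsu(2)\oplus\fsu(2)$, and Theorem~\ref{t:quadratic} or Theorem~\ref{t:product} applies. By the classification, the only remaining algebras are
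\[
\fsl(3,\R),\qquad\fsp(4,\R),\qquad\fsl(2,\C),\qquad\fsu(2,1).
\]
The first is covered by Theorem~\ref{t:quadratic}. The second contains $\fsl(2,\R)\oplus\fsl(2,\R)$. The last two are covered by Proposition~\ref{p:small}.
\end{proof}

This gives the sharp form of \cite[Theorem 1.1]{Choi}.

\begin{cor}
Let $G$ be $\SU(m)$, $\SL(m,\R)$ or $\Isom(\R^m)$. Then $\FA(G)$ has a non-zero alternating $2$-cocycle if and only if $m\ge3$.
\end{cor}
\begin{proof}
For $m\le2$ these groups have dimension at most $3$. For $m\ge3$, use Theorem~\ref{t:semisimple}, or apply Proposition~\ref{p:small} to the closed subgroup $\Isom(\R^3)$.
\end{proof}

For compact groups we need not assume that $G$ is a Lie group.

\begin{thm}\label{t:compact}
Let $G$ be a compact group, and let $D\le\infty$ be the dimension of the commutator subgroup of $G_e$. Then $cD\le\wdim(G)\le D/2$. In particular, $\FA(G)$ is $n$-dimensionally weakly amenable for some $n$ if and only if $D<\infty$. It is $2$-dimensionally weakly amenable if and only if $D\le3$.
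\end{thm}
\begin{proof}
By the structure theorem for compact connected groups \cite[Theorem 9.24]{HM}, $G_e$ is the quotient of a product $Z\times\prod_{i\in I}S_i$ by a closed, totally disconnected, central subgroup. Here $Z$ is compact, connected and abelian, the $S_i$ are compact, simply connected, simple Lie groups, and $D=\sum_i\dim S_i$.

The image of any finite product of the $S_i$ is a closed Lie subgroup of $G$, with the same Lie algebra as that product. So Herz's theorem and Theorem~\ref{t:semisimple} give $\wdim(G)\ge cD$, and also $\wdim(G)\ge2$ when $D>3$.

Conversely, the algebras $\FA(G/N)$, as $G/N$ runs over the Lie quotients of $G$, form a directed family of closed subalgebras of $\FA(G)$ with dense union. A non-zero cocycle therefore restricts to a non-zero cocycle on one of them. The identity component of $G/N$ is the image of $G_e$. So its Lie algebra is the direct sum of an abelian algebra and a semisimple algebra of dimension at most $D$. Splitting the abelian part into lines, we get $\wdim(G/N)\le D/2$ from Theorem~\ref{t:vanishing}.
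\end{proof}

For example, the Fourier algebra of $\SU(2)^{\mathbb N}$ has non-zero alternating cocycles in all degrees.

\section{Closing remarks}

We have not determined $\wdim(\SU(m))$ or $\wdim(\SL(m,\R))$ for any $m\ge3$; our upper and lower bounds differ by a factor of at most $2$. By a theorem of Schur, $\lfloor m^2/4\rfloor$ is the largest dimension of an abelian subalgebra of $\fsl(m,\C)$. Any improvement that uses invariant vector fields must therefore involve fields which do not commute. A natural candidate on a compact group is the cocycle \eqref{eq:model} formed from all the positive root vectors. We do not know whether it is bounded, even on $\SU(3)$.

For solvable groups, Corollary~\ref{c:exact} gives many exact values, but a classification in degree $2$ remains open. It would also be useful to know whether $\wdim(G\times H)=\wdim(G)+\wdim(H)$ for all Lie groups. Lemma~\ref{l:tensor} suggests asking which bounded cocycles are dominated.

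\appendix
\section{Appendix: the local form of a cocycle}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
Let $T_0\ne0$ be an alternating $n$-cocycle on $\FA(G)$. Its restriction to $C_c^\infty(G)$ is non-zero and continuous in each variable.

\paragraph{Step 1.} Suppose that $f_0$ and $f_1$ have disjoint supports. Choose a test function $g$ equal to $1$ on $\supp f_1$ and to $0$ on $\supp f_0$. Applying \eqref{eq:leibniz} to $f_1=gf_1$ gives $T_0(f_0;f_1,\dots,f_n)=0$. The same holds for $f_2,\dots,f_n$ in place of $f_1$. Using cut-off functions, we can therefore define $T_0(f_0;f_1,\dots,f_n)$ for $f_0\in C_c^\infty(U)$ and $f_1,\dots,f_n\in C^\infty(U)$, where $U$ is any open set. This extension still satisfies \eqref{eq:leibniz}.

\paragraph{Step 2.} Let $U$ have coordinates $x_1,\dots,x_d$. If $f_1,\dots,f_n$ are polynomials in these coordinates, then \eqref{eq:leibniz} and alternation give
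\[
T_0(f_0;f_1,\dots,f_n)=\sum_{i_1<\dots<i_n}T_0\Bigl(f_0\det\Bigl(\frac{\partial f_j}{\partial x_{i_a}}\Bigr);x_{i_1},\dots,x_{i_n}\Bigr).
\]
Polynomials are dense in $C^\infty(U)$, so the formula holds for all smooth $f_j$. Now express the coordinate fields in terms of a basis $X_1,\dots,X_d$ of left-invariant fields, and use a partition of unity. We obtain distributions $u_I$ on $G$, indexed by the $n$-element subsets of $\{1,\dots,d\}$, such that
\[
T_0(f_0;f_1,\dots,f_n)=\sum_Iu_I\bigl(f_0\det(X_if_j)_{i\in I}\bigr).
\]

\paragraph{Step 3.} Write $L_yf(x)=f(y^{-1}x)$. For $\varphi\in C_c^\infty(G)$, put
\[
T(f_0;f_1,\dots,f_n)=\int_G\varphi(y)\,T_0(L_yf_0;L_yf_1,\dots,L_yf_n)\,dy .
\]
This is a bounded alternating $n$-cocycle. It converges pointwise to $T_0$ as $\varphi$ runs through an approximate identity, so we may choose $\varphi$ with $T\ne0$. Since $L_y$ commutes with the $X_i$, the form $T$ is given by the formula of Step~2, with $u_I$ replaced by $f\mapsto u_I(\varphi*f)$. These distributions are smooth functions. They are the coordinates of the required $P$, and a final left translation arranges that $P(e)\ne0$.
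\end{proof}

\end{document}
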